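\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Lum}{\mathcal{L}}

\begin{document}

\title{Self-Consistent Black Hole Evaporation\\ and the Memory of Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

We study the evaporation of a black hole formed by spherical collapse,
using Einstein's equations sourced by the two dimensional renormalised
energy-momentum tensor.  No mass function is prescribed, and no
adiabatic assumption is made.  It is proved that the solution exists
until the mass reaches a fixed multiple of the Planck mass, however
large it was initially.  The luminosity at future null infinity is
found to second order beyond Hawking's law, with an error bound that
is uniform over this whole period.  The luminosity is not a function
of the remaining mass alone: back-reaction adds a term inversely
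proportional to the time since the collapse, and its coefficient is
calculated.

\end{abstract}

\section{Introduction}

A black hole that emits Hawking radiation \cite{hawk} loses mass, and
so changes the geometry that produces the radiation.  Motivated by the
tunnelling picture \cite{par}, Clifton \cite{clif} studied this effect
by collapsing a shell in a space-time whose mass decreases linearly
with Painlev\'{e} time, and evaluating the two dimensional
energy-momentum tensor of Davies, Fulling and Unruh \cite{dfu}.  In
the examples plotted there the flux rises as the surface $r=2m$ is
exposed, and only the earliest radiation is sensitive to the collapse.
The linear mass function was put in by hand, and was not expected to
be accurate at late times.

To do better one must let the radiation determine the geometry.
Quasi-stationary arguments \cite{bar,mas} show that the law
$dM/du\propto -M^{-2}$ is consistent with the semi-classical
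equations.  With the two dimensional tensor as the source, these
equations have been integrated numerically \cite{pp,lowe} and treated
perturbatively \cite{dr}.  For four dimensional sources there is a
derivation of mass loss under an energy condition \cite{meda}, a
quasi-stationary solution to first order in $\hbar$ \cite{rio}, and
numerical evolution in anomaly induced gravity \cite{lt}.  Finite mass
corrections to the flux have been studied in the CGHS dilaton model,
where the first was derived from an approximate solution and the
higher ones were estimated numerically \cite{apr,ori}.  None of these
works proves that a solution lasts for the evaporation time, or bounds
the error in the flux over that time.

Here we give such a proof for the model of Parentani and Piran
\cite{pp}, in which the tensor used in \cite{clif} is the source of
the spherically symmetric Einstein equations.  Let $M_0$ be the mass
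that collapses, $M$ the Bondi mass at retarded time $u$ after the
collapse, and $N$ the number of massless fields.  In Planck units
Hawking's luminosity in this model is $h=N/768\pi M^2$, and we write
$h_0$ for its value at $M=M_0$.  We show that the solution exists
until $M$ is a fixed multiple of $\sqrt{N}$, and that for $u\geq M_0$
\begin{equation}
\label{main}
-\frac{dM}{du}=h\left[1-8h+\frac{208}{3}h^2
+256\,h h_0\,\frac{M}{u}+\mathcal{E}\right],
\end{equation}
where
\begin{equation}
\label{err}
|\mathcal{E}|\leq C\left[e^{-cu/M_0}
+h^2\frac{M_0^2}{u^2}\ln\left(2+\frac{u}{M_0}\right)
+h^3\ln\frac{1}{h}\right].
\end{equation}
The positive constants $C$ and $c$ do not depend on $M_0$, $u$ or $N$.
The result holds for a thin null shell, for any smooth pulse of null
dust lasting no longer than $M_0$, and for any other collapse that
leaves data obeying the bound (\ref{data}) below.

The fourth term in (\ref{main}) changes the accepted picture of how
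the collapse is forgotten.  Transients have been taken to decay
exponentially in this model \cite{mas}, and in the CGHS model the flux
is found to approach a universal function of the Bondi mass
\cite{apr,ori}.  We find instead that two holes of equal mass and
different ages have luminosities that differ by an inverse power of
the age.  A $u^{-3}$ approach to the Unruh state has been reported for
a test field in four dimensions \cite{wil}.  The $u^{-1}$ term found
here has a different origin, as it is due entirely to back-reaction.

In section 2 we reduce the field equations to a first order system,
and describe the collapse.  Section 3 proves that the solution
persists, and locates the horizon.  In section 4 we calculate the
energy-momentum of the radiation, with bounds on all remainders.
Section 5 derives (\ref{main}) and its consequences for a distant
observer, and section 6 discusses the limits of the result.

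\section{Geometry and field equations}

We write the line-element as $ds^2=e^{2\rho}dUdv-r^2d\Omega^2$.  The
source is $T_{\mu\nu}/4\pi r^2$, where $T_{\mu\nu}$ has no angular
components and is given by \cite{dfu}
\begin{equation}
\label{T}
T_{UU}=\alpha(\rho_{UU}-\rho_U^2)+\theta_1(U),\quad
T_{vv}=\alpha(\rho_{vv}-\rho_v^2)+\theta_2(v),\quad
T_{Uv}=-\alpha\rho_{Uv}.
\end{equation}
Here $\alpha=N/12\pi$, and subscripts on $\rho$ and $r$ denote
derivatives.  The functions $\theta_i$ specify the state, and
$\theta_2$ may also contain ingoing null dust.  Einstein's equations
are
\begin{align}
\label{con}
r(r_{UU}-2\rho_Ur_U)&=-T_{UU}, & r(r_{vv}-2\rho_vr_v)&=-T_{vv},\\
\label{dyn}
rr_{Uv}+r_Ur_v+\tfrac14e^{2\rho}&=T_{Uv}, & r_{Uv}+r\rho_{Uv}&=0.
\end{align}

Define $\psi$ and the mass $m$ by $e^\psi=-e^{2\rho}/2r_U$ and
$r_v=e^\psi f/2$, with $f=1-2m/r$.  The metric then takes Bardeen's
form \cite{bar},
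\begin{equation}
\label{metric}
ds^2=e^{2\psi}f\,dv^2-2e^\psi dv\,dr-r^2d\Omega^2 .
\end{equation}
We will use the dimensionless quantities
\begin{equation}
x=\frac{2m}{r},\qquad h=\frac{\alpha}{64m^2},\qquad
a=\frac{\alpha}{r^2}=16hx^2,\qquad b=\frac{1}{1-a},
\end{equation}
so that $h$ is now a local function, which tends to the $h$ of section
1 at future null infinity.  The derivatives along ingoing and outgoing
rays are
\begin{equation}
D=r_U^{-1}\partial_U=\partial_r|_v,\qquad
X=e^{-\psi}\partial_v|_U=e^{-\psi}\partial_v|_r+\tfrac12fD ,
\end{equation}
and the outgoing and ingoing fluxes are measured by $w=T_{UU}/r_U^2$
and $j=e^{-2\psi}T_{vv}$.

Equations (\ref{dyn}) give $\rho_{Uv}=e^{2\rho}P/2$, where
$P=m/[r(r^2-\alpha)]$, and hence
\begin{equation}
\label{jac}
D(e^\psi f/2)=e^\psi rP,\qquad X\ln|r_U|=rP .
\end{equation}
Together with (\ref{con}) these yield
\begin{align}
\label{Dpsi}
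rD\psi&=w,\\
\label{Dm}
Dm&=\tfrac12fw-\tfrac12abx,\\
\label{Xm}
Xm&=j-\tfrac14abxf .
\end{align}
Differentiating (\ref{T}) gives the conservation laws
$Xw+2rPw=-\alpha DP$ and $Dj+2wj/r=-\alpha XP$.  By (\ref{Dm}) and
(\ref{Xm}) we have $r(r^2-\alpha)DP=fw/2-3r^2P$ and
$r(r^2-\alpha)XP=j-3fr^2P/2$, so these laws become
\begin{align}
\label{Xw}
rXw&=-\left[x+\tfrac12ab(1+x)\right]w+\tfrac32ab^2x,\\
\label{Dj}
rDj&=-(2w+ab)j+\tfrac34ab^2xf .
\end{align}
Equations (\ref{Dpsi})--(\ref{Dj}) are exact, and no derivatives
appear on their right-hand sides.

It is enough to solve (\ref{Dpsi}), (\ref{Dm}) and (\ref{Xw}), and to
define $j$ by (\ref{Xm}).  Indeed, the first two of these imply
(\ref{jac}).  Differentiating $2\rho=\psi+\ln(-2r_U)$ and using
(\ref{Xw}) then gives $\rho_{Uv}=e^{2\rho}P/2$, so that (\ref{con})
and (\ref{dyn}) hold.  The Bianchi identity gives (\ref{Dj}), and the
two conservation laws integrate to (\ref{T}).

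As in Christodoulou's treatment of the classical scalar field
\cite{chr}, this leaves a single unknown.  Given $w$ on an ingoing ray,
(\ref{Dpsi}) and (\ref{Dm}) are linear equations for $\psi$ and $m$.
We integrate them inwards from past null infinity, where $\psi=0$ and
$m=\mu(v)$, the energy sent in up to time $v$.  We always take $w$ to
be smooth, with each $r^2D^nw$ bounded on bounded intervals of $v$.
It follows that $j\rightarrow d\mu/dv$ at past null infinity, so there
is no incoming flux once $\mu$ is constant.

Data for $w$ on the part $r\geq r_0>\sqrt\alpha$ of an ingoing ray
determine a unique solution, for a short time, outside the outgoing
ray through $r_0$.  To see this, extend the data slightly inwards, and
work in a region whose inner edge moves outwards faster than any ray.
Iterate the linear transport equation (\ref{Xw}), with $m$ and $\psi$
computed from the previous iterate.  On bounded sets in the norm
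$\|w\|=\sup r^2|w|$, the functions $m$, $\psi$, $Dm$ and $D\psi$ are
bounded and have Lipschitz dependence on $w$.  For a short time,
integration along the rays therefore bounds $\|w\|+\|Dw\|$ and makes
the iteration a contraction in $\|w\|$.  Each derivative of $w$ obeys
a linear transport equation, so the solution can be continued as long
as $\|w\|$ is bounded and $r$ stays away from $\sqrt\alpha$.

We let the collapse end at $v=0$, so that $\mu=M_0$ for $v\geq0$.  All
of its details are then contained in $w_0(r)=w(0,r)$, and our only
assumption about them is that
\begin{equation}
\label{data}
|w_0(r)|\leq K\alpha/r^2\qquad\text{for } r\geq 5M_0/4,
\end{equation}
for some fixed number $K$.  A thin null shell at $v=0$, with the
Minkowski vacuum inside it, has $w_0=0$.

The bound also holds for a pulse of null dust in which $\mu$ rises
smoothly, but otherwise arbitrarily, from $0$ to $M_0$ during
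$-M_0\leq v\leq0$.  Here $w=0$ initially, and we work in the region
$r\geq 5M_0/4+3v/4$.  Suppose that $|w|\leq2K_0\alpha/r^2$, and that
$M_0^2/\alpha$ is large in terms of $K_0$.  Then $(m-\mu)/M_0$ and
$\psi$ are small, and outgoing rays have $-2<dr/dv<3/4$.  Traced
backwards they stay in the region, and $r$ changes along them by a
factor of at most $5$.  Equation (\ref{Xw}) gives
$|dw/dv|\leq C_0(|w|+\alpha/r^2)/M_0$ along them, with an absolute
constant $C_0$.  Gronwall's inequality then gives
$|w|\leq K_0\alpha/r^2$ for a suitable absolute constant $K_0$.  By
continuity this holds up to $v=0$, and so one value of $K$ covers every
profile.

\section{Evaporation and the horizon}

From now on the constants implied by $O(\cdot)$ and $\lesssim$ depend
only on $K$, and $c>0$ is a constant that may decrease from line to
line.  We fix a small number $h_*$, also depending only on $K$, and
assume that $h_0=\alpha/64M_0^2\leq h_*/4$.  We write $\ell=\ln(1/h)$
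and $\ell_0=\ln(1/h_0)$.

Let $m_A(v)$ be the mass on the surface $r=2m$, and let $v_*$ be the
time at which $h$ reaches $h_*$ there.  For $0\leq v\leq v_*$ we solve
the equations in the region $x\leq3/2$, which extends inside $r=2m$.
For $v>v_*$ we solve them outside the outgoing ray that has $x=1/2$ at
$v_*$.  The parts with $x\geq1/2$ and $x\leq1/2$ will be called the
near and far zones.  To show that the solution fills this region, put
$A=\max(36K,60)$ and suppose that up to some time
\begin{equation}
\label{boot}
|w|\leq2Ah,\qquad h\leq4h_* .
\end{equation}
We will show that both bounds then hold with their right-hand sides
halved.  This is true at $v=0$, where (\ref{Dm}) and (\ref{data}) give
$m=M_0[1+O(h_0)]$ and $|w|\leq36Kh$.

Consider first the ingoing flux.  Put $J_1=3x^4-4x^3$.  As $Dm=O(h)$,
equation (\ref{Dj}) gives
\[
(rD+2w+ab)(j-hJ_1)=O(h^2x^2)=O(h\alpha/r^2).
\]
The integrating factor of this equation,
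\begin{equation}
\label{I}
I(r,r')=\exp\int_r^{r'}(2w+ab)\frac{dr''}{r''},
\end{equation}
is at most $r'/r$, and has a finite limit as $r'\rightarrow\infty$.
Integrating from past null infinity, where $j=0$, we find
\begin{equation}
\label{j1}
j=hJ_1+O(\bar hhx^2),\qquad \bar h(v,r)=\sup_{r'\geq r}h(v,r').
\end{equation}
In particular $Xm=O(hx^2)$.

Along each outgoing ray we now introduce a parameter $s$, with
$d/ds=(r/x)X$ and $s=0$ at $v=0$.  Then
\begin{align}
\label{ray}
\frac{dx}{ds}&=-\frac f2+\frac{2Xm}{x}=-\frac f2+O(hx), &
\frac{d\ln h}{ds}&=-\frac{4Xm}{x^2}=O(h),\\
\label{ws}
\frac{dw}{ds}&=-\left[1+8hbx(1+x)\right]w+24hb^2x^2, &
\frac{d\ln|r_U|}{ds}&=\frac b2 .
\end{align}
At $x=3/2$ we have $dx/ds>0$, so every ray can be traced back to $v=0$
without leaving our region.  The damping of $w$ in (\ref{ws}) is the
red-shift effect, whose use in non-linear estimates is familiar from
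classical collapse \cite{daf}.  It gives, for $y=w/h$,
\[
\frac{dy}{ds}=-[1+O(h)]\,y+24x^2[1+O(h)].
\]
Since $24x^2\leq54$, the value of $|y|$ cannot rise through $A$.  This
improves the first bound in (\ref{boot}).

For the second bound, note that $rDx=-x+O(h)$.  The level sets of $x$
in the near zone are therefore graphs over $v$, and
$m=m_A(v)[1+O(h)]$ throughout this zone.  From (\ref{Dm}) and
(\ref{Xm}) we have $\partial_vm|_r=e^\psi(j-f^2w/4)$, and so
\begin{equation}
\label{mA}
\frac{dm_A}{dv}=\frac{e^\psi j}{1-2Dm}\bigg|_{x=1}
=-e^\psi h\,[1+O(\bar h)]<0 .
\end{equation}
In the far zone $dx/ds\leq-1/5$.  A ray that enters this zone stays in
it, and the range of $s$ that remains is at most $5x\leq5/2$.  Over
this range $m$ changes by a factor $1+O(h)$, and the separation
$|r_U|\,dU$ of neighbouring rays grows by a factor of at most $4$.

For any point, let $\sigma$ be the last time at which the outgoing ray
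leading to it was in the near zone, with $\sigma=0$ if it never was.
We have just shown that $m=m_A(\sigma)[1+O(h)]$.  Outgoing rays do not
cross, so $\sigma$ does not increase with $r$ at fixed $v$.  Equation
(\ref{mA}) now gives
\begin{equation}
\label{mono}
h_0/2\leq h\leq2h_*,\qquad \bar h\leq2h,\qquad m\leq2M_0 ,
\end{equation}
which improves the second bound in (\ref{boot}).

It remains to control $\psi=-\int_r^\infty w\,dr'/r'$, to which all of
the earlier radiation contributes.  Let $m$ and $h$ be the values at
$r$, and put $r_1=\max(r,m/h)$.  The range $r'\leq r_1$ contributes
$O(h\ell)$.  Beyond $r_1$ we use $w=2Dm+xw+abx$.  By (\ref{mono}) the
last two terms are $O(\alpha/mr')$, and contribute $O(h^2)$.  Also
$|D(m^3)|\lesssim\alpha$, so that $m(r')^3\lesssim\alpha r'$ for
$r'\geq r_1$.  An integration by parts then bounds the contribution of
$2Dm$ by $O((\alpha/r_1^2)^{1/3})=O(h)$.  Hence
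\begin{equation}
\label{psi}
\psi=O(h\ell),\qquad I=1+O(h\ell),
\end{equation}
and we may take $1/2\leq e^\psi\leq2$.

With these bounds (\ref{Xw}) keeps $\|w\|$ finite on bounded intervals
of $v$.  No ray enters through the inner boundary, so the solution can
be continued as in section 2.  The suprema of $|w|/h$ and $h$ are
continuous in $v$, because $w\rightarrow0$ and $m\rightarrow M_0$ at
large $r$, uniformly on such intervals.  The inequalities (\ref{boot})
can therefore never be saturated.  \textit{The solution exists, and
obeys (\ref{j1})--(\ref{psi}), in the whole of the region described
above.}  By (\ref{mA}) the time $v_*$ is finite, and the mass at that
time is $(\alpha/64h_*)^{1/2}$, independently of $M_0$.

Equations (\ref{metric}) and (\ref{mA}) show that the surface $r=2m$
is time-like, so light can leave it.  To find which rays do so, put
$z=x-1-4h$.  In the near zone (\ref{Xm}) and (\ref{j1}) give
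$2Xm/x=-2h+O(h|f|+h^2)$, and so
\begin{equation}
\label{z}
\frac{dz}{ds}=\frac z2+O(h|z|+h^2).
\end{equation}
If $|z|$ exceeds a large enough multiple of $h^2$ it grows at least as
fast as $e^{s/4}$.  The ray then leaves the near zone after an
interval $O(\ell)$ of $s$, during which $h$ changes by a factor
$1+O(h\ell)$.  Provided it started where $h\leq h_*/2$, it does so
before $v_*$.  It enters the far zone if $z<0$, and falls through
$x=3/2$ if $z>0$.  The two kinds of ray are thus divided at
\begin{equation}
\label{rH}
r_H=2m\left[1-4h+O(h^2)\right].
\end{equation}
This is the displacement expected from quasi-stationary arguments
\cite{york,mas} and found for a prescribed mass in \cite{clif}, now
with a bound on its error.

\section{The energy-momentum of the radiation}

We next construct approximations to $w$ and $j$ that depend only on
the local values of $m$ and $r$, and estimate what they leave out.
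For any function $F(x,h)$,
\begin{equation}
rDF=-xF_x+(Dm)\,QF,\qquad rXF=-\tfrac12fxF_x+(Xm)\,QF,
\end{equation}
where $Q=r\partial_m|_r$ acts as $Q(h^nx^p)=(2p-4n)h^nx^{p-1}$.  We
substitute
\begin{equation}
W=hW_1+h^2W_2+h^3W_3,\qquad J=hJ_1+h^2J_2
\end{equation}
for $w$ and $j$ in (\ref{Dm})--(\ref{Dj}), and collect powers of $h$.
The first order is solved by the fluxes of the Unruh state,
\begin{equation}
W_1=4+8x+12x^2,\qquad J_1=-4x^3+3x^4 .
\end{equation}
For these $Q(hW_1)=-16h(1+x)/x$ and $Q(hJ_1)=h(12x^3-8x^2)$.  The
leading coefficients of $Dm$ and $Xm$ are $\delta_1=2+2x+2x^2-14x^3$
and $\lambda_1=-8x^3+7x^4$.  At second order we have
\begin{align*}
W_2-\tfrac12fW_2'&=768x^4-8x(1+x)W_1+16(1+x)\lambda_1/x^2\\
&=-160x-112x^2-48x^3+672x^4,\\
-xJ_2'&=384x^5f-(2W_1+16x^2)J_1-(12x^3-8x^2)\delta_1\\
&=16x^2+24x^3+32x^4+360x^5-336x^6,
\end{align*}
with the polynomial solutions
\begin{align}
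W_2&=-32-64x+64x^2+160x^3+224x^4,\\
J_2&=-8x^2-8x^3-8x^4-72x^5+56x^6 .
\end{align}
The second coefficient of $Xm$ is then $\lambda_2=J_2-64x^5f$, and the
third order of (\ref{Xw}) reads
\begin{align*}
W_3-\tfrac12fW_3'={}&18432x^6-8x(1+x)W_2-128x^3(1+x)W_1\\
&+\left[16(1+x)\lambda_2-(256+384x-256x^2-320x^3)\lambda_1\right]/x^2\\
={}&-128+2048x+1792x^2-7552x^3-4352x^4-1472x^5+15104x^6 .
\end{align*}
This is solved by
\begin{equation}
W_3=\tfrac{832}{3}+\tfrac{2432}{3}x-832x^2-2304x^3+896x^4
+2816x^5+3776x^6 .
\end{equation}

The terms that $W$ and $J$ leave over in (\ref{Xw}) and (\ref{Dj}) are
polynomials in $h$, $x$ and $b$.  They are divisible by $x$, because
$J$ and $a$ are divisible by $x^2$, and so they are $O(h^4x)$ and
$O(h^3x)$ respectively.  The exact remainders $\tilde w=w-hW_1$,
$\hat w=w-W$ and $\hat\jmath=j-J$ therefore satisfy
\begin{align}
\label{wt}
\frac{d\tilde w}{ds}+\gamma\tilde w&=O(h^2),\\
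\label{wh}
\frac{d\hat w}{ds}+\gamma\hat w
&=\frac{16h}{x^2}\left[1+x+O(h)\right]\hat\jmath+O(h^4),\\
\label{jh}
(rD+2w+ab)\hat\jmath
&=\frac{\alpha}{4r^2}\left[1+O(x)\right]\tilde w+O(h^3x),
\end{align}
where $\gamma=1+8hbx(1+x)\geq1$.  The first of these follows directly
from (\ref{ray}) and (\ref{ws}).  The coefficient of $\hat\jmath$ in
the second is $-QW/x$.  The coefficient of $\tilde w$ in the third is
$-2J-fQJ/2=4hx^2+O(hx^3+h^2x)$, and we have used $\tilde w=O(h)$ to
absorb the last part of it.

By (\ref{ray}) we have $h(s')^n\leq h(s)^ne^{(s-s')/4}$ along any
ray, for $s'\leq s$ and $1\leq n\leq4$.  In the near zone
$ds/dv=e^\psi x^2/2m\geq1/32M_0$.  Integrating (\ref{wt}) thus gives
\begin{equation}
\label{wtb}
|\tilde w|\lesssim h_0e^{-s}+h^2\leq h_0e^{-\sigma/32M_0}+h^2 .
\end{equation}
The direct imprint of the collapse on the outgoing flux is therefore
red-shifted away exponentially.

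The ingoing flux behaves differently.  However late it is sent, an
ingoing ray first passes through a region that the Hawking radiation
has not yet reached, and there $\tilde w$ is not small compared with
$h$.  We mark the edge of this region by the outgoing ray $r=R(v)$
that has $x=1/2$ at $v=0$.  It satisfies $R(0)=4M_0[1+O(h_0)]$ and
$1/8\leq dR/dv\leq1$, so that $R$ is comparable to $v+M_0$.  More
precisely $dR/dv=1/2+O(h_0\ell_0+M_0/R)$, and so for $v\geq M_0/2$
\begin{equation}
\label{R}
R=\frac v2\left[1+O(h_0\ell_0+\eta(v))\right],\qquad
\eta(v)=\frac{M_0}{v}\ln\left(2+\frac{v}{M_0}\right).
\end{equation}
At a point with $r\leq R(v)$, equations (\ref{jh}), (\ref{mono}) and
(\ref{psi}) give
\begin{equation}
\label{jint}
\hat\jmath=-\frac\alpha4\int_r^\infty
\left[1+O(h\ell+x')\right]\tilde w(v,r')\,\frac{dr'}{r'^3}+O(h^3x),
\end{equation}
where $x'=x(v,r')$.  To integrate the last term of (\ref{jh}) we have
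used $h^3x\propto1/(m^5r)$.  We now split the integral at $r'=R$.

The outgoing rays with $r'\geq R$ began in the far zone, at radii
$r_0\geq R(0)$.  On them $hW_1=4h_0[1+O(h_0+M_0/R)]$.  The source in
(\ref{ws}) is $O(\alpha/r_0^2)$, and so by (\ref{data}) we also have
$|w|\lesssim\alpha/r_0^2$.  As $dr'/dr_0\leq4$ it follows that
$\int_R^\infty|w|\,dr'\lesssim\alpha/M_0\lesssim h_0M_0$.  This part
of (\ref{jint}) therefore equals
$(\alpha h_0/2R^2)[1+O(h\ell+M_0/R)]$.

Now take $r'\leq R$.  At time $\sigma$ the ray through $r'$ was within
$\sigma+5M_0$ of the ray $R$.  At any later time all the rays between
these two are in the far zone, and so $R-r'\leq4(\sigma+5M_0)$.
Equation (\ref{wtb}) then gives
$|\tilde w|\lesssim h_0e^{-c(R-r')/M_0}+h^2$.  Treating $r'>R/2$ and
$r'<R/2$ separately, this part of (\ref{jint}) is bounded by a
multiple of
\[
\frac{\alpha h_0M_0}{R^3}+\frac{\alpha h_0}{r^2}e^{-cR/M_0}
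+\frac{\alpha h^2}{r^2}.
\]
Adding the two parts, we obtain for all $r\leq R(v)$
\begin{equation}
\label{tail}
\hat\jmath=\frac{\alpha h_0}{2R^2}
\left[1+O\left(h\ell+\frac{M_0}{R}\right)\right]
+O\left(h^3x+hh_0x^2e^{-cv/M_0}\right).
\end{equation}
The ingoing flux thus contains a positive term, close to
$2\alpha h_0/v^2$, that records when the radiation began.

\section{Measurements at null infinity}

\subsection{Leading order}

In the far zone $1/8\leq dr/dv\leq1$ along outgoing rays, so they
reach $r=\infty$.  They do so at finite $s$, and by (\ref{ray}) and
(\ref{ws}) the functions $m$, $w$ and $r_U$ converge there, locally
uniformly in $U$.  The proper time $u$ of a distant static observer is
the label for which $r_u\rightarrow-1/2$.  We put $u=0$ on the ray
$R(v)$.  The Bondi mass $M(u)$ is the limit of $m$, and (\ref{Dm})
gives the luminosity as
\begin{equation}
\label{L}
\Lum=-\frac{dM}{du}=\frac{w_\infty}{4}.
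\end{equation}
For the rest of this section $h$ without an argument means
$\alpha/64M^2$.

Let $v_e$ be the time at which a ray with $u\geq0$ enters the far
zone.  By (\ref{ray}) the remaining range of $s$ is $2\ln2+O(h)$, and
so by (\ref{ws}) we have $r_u=-1/4+O(h)$ at the point of entry.  Along
the curve $x=1/2$ we also have $r_v=e^\psi/4$ and $dr/dv=O(h)$.
Inserting these in $dr=r_udu+r_vdv$ gives $du/dv_e=1+O(h\ell)$.  Since
$m_A$ decreases, this integrates to
\begin{equation}
\label{uv}
u=v_e\left[1+O(h\ell)\right].
\end{equation}
Equation (\ref{wtb}) now gives Hawking's law in the form
\begin{equation}
\label{hawking}
\Lum=h\left[1+O(h+e^{-cu/M_0})\right].
\end{equation}
We have $M(0)=M_0[1+O(h_0)]$, and (\ref{mA}) shows that
$\int h\,du\lesssim M_0$.  The time taken to reach the mass $M$ is
therefore
\begin{equation}
\label{life}
u=\frac{64}{3\alpha}\left(M_0^3-M^3\right)+O(M_0).
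\end{equation}

We can also ask when the observer first sees the surface $r=2m$.  The
ray that leaves a thin null shell as it crosses this surface starts
with $z=-4h_0$.  By (\ref{z}) it enters the far zone at
$s=2\ell_0+O(1)$.  Until then $dv=2M_0[1+O(|z|+h_0\ell_0)]\,ds$ and
$\int|z|\,ds=O(1)$, so it arrives at
\begin{equation}
\label{expose}
u=4M_0\ln(1/h_0)+O(M_0).
\end{equation}
On this ray $e^{-s}=O(h_0^2)$, and (\ref{wtb}) shows that the
luminosity is already $h[1+O(h)]$.  According to (\ref{hawking}) the
radiation sets in after a time $O(M_0)$, and so for a large hole it
does so well before $r=2m$ is exposed.  The two events appear together
in \cite{clif}, where the mass loss rates are of order $10^{-2}$ and
the corresponding logarithm is not large.

\subsection{Finite mass and finite age}

To go further we integrate (\ref{wh}) along a ray with $u\geq M_0$.
With $G(s)=\exp(-\int_s^{s_\infty}\gamma\,ds')$ this gives
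\begin{equation}
\label{duh}
\hat w_\infty=\int_0^{s_\infty}G\,\frac{16h(s)}{x^2}
\left[1+x+O(h(s))\right]\hat\jmath\,ds
+O\left(h^4+h_0e^{-cv_e/M_0}\right).
\end{equation}

In the near zone let $\Delta$ be the range of $s$ that remains before
the time $v_e$.  Then $G\leq e^{-\Delta}$ and
$v_e-v\leq32M_0\Delta$.  For $n\leq4$ and $c\leq1/128$ we have
\[
h(s)^n\lesssim h^ne^{\Delta/4},\qquad
\frac{1}{R(v)^2}\lesssim\frac{(1+\Delta)^2}{v_e^2},\qquad
e^{-cv/M_0}\leq e^{-cv_e/M_0}e^{\Delta/4}.
\]
By (\ref{tail}) the contribution of this zone to (\ref{duh}) is
therefore
\begin{equation}
\label{near}
O\left(h^4+\frac{\alpha hh_0}{v_e^2}+h^2h_0e^{-cv_e/M_0}\right).
\end{equation}

In the far zone $G=1+O(x)$, $m=M[1+O(h)]$ and $ds/x^2=e^\psi dv/2m$.
Its contribution is
\begin{equation}
\label{far}
\frac{8h}{M}\int_{v_e}^\infty\left[1+O(x+h\ell)\right]\hat\jmath\,dv ,
\end{equation}
in which $x$ is comparable to $M/(M+v-v_e)$.  We write
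$\hat\jmath=2\alpha h_0/v^2+\epsilon$, and use two bounds on
$\epsilon$.  Where $x\geq h$, equations (\ref{R}) and (\ref{tail})
give
\[
|\epsilon|\lesssim\frac{\alpha h_0}{v^2}\left[h\ell+\eta(v)\right]
+h^3x+hh_0x^2e^{-cv/M_0}.
\]
Where $x\leq h$ we use $|\epsilon|\lesssim h^2x^2$ instead.  This
holds because $\hat\jmath=O(h^2x^2)$ by (\ref{j1}) and (\ref{mono}),
while $r\leq R\lesssim v$ gives
$\alpha h_0/v^2\lesssim\alpha h/r^2=16h^2x^2$.  The function $\eta$ is
decreasing, and the other integrals needed are
\[
\int_{x\geq h}x\,dv\lesssim M\ell,\quad
\int_{x\leq h}x^2dv\lesssim Mh,\quad
\int x^2dv\lesssim M,\quad
\int\frac{x\,dv}{v^2}\lesssim\frac{\eta(v_e)}{v_e}.
\]
Evaluating (\ref{far}) with these, and adding (\ref{near}), we find
\begin{equation}
\label{winf}
\hat w_\infty=\frac{16\alpha hh_0}{Mv_e}
\left[1+O(h\ell+\eta(v_e))\right]
+O\left(h^4\ell+h_0e^{-cv_e/M_0}\right).
\end{equation}

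At $x=0$ we have $W=4h-32h^2+832h^3/3$.  We add (\ref{winf}) to this,
divide by $4$, put $\alpha=64hM^2$, and use (\ref{uv}) to replace
$v_e$ by $u$.  The result is
\begin{equation}
\label{final}
\Lum=h\left[1-8h+\frac{208}{3}h^2+256\,hh_0\frac Mu+\mathcal{E}\right],
\end{equation}
where
\[
|\mathcal{E}|\lesssim e^{-cu/M_0}+h^3\ell
+hh_0\frac Mu\left[h\ell+\eta(u)\right].
\]
Since $h_0\leq2h$ and $M\leq2M_0\leq2u$, this is the bound
(\ref{err}).  Setting $\Lambda=1/(4\sqrt{h_*})$, we have proved the
following.  \textit{For each $K$ there are constants $\Lambda$, $C$
and $c$ such that any data obeying (\ref{data}), with
$M_0\geq\Lambda\sqrt\alpha$, develop into a solution that reaches
future null infinity until the Bondi mass has fallen below
$\Lambda\sqrt\alpha$.  Equations (\ref{main}) and (\ref{err}) hold
from $u=M_0$ until that time.}

The term in $1/u$ has a simple interpretation.  The tail (\ref{tail})
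carries an energy of about $2\alpha h_0/u$ that is counted in the
Bondi mass, but has not yet reached the hole.  The hole is lighter by
this amount than $M$ would otherwise indicate, and is brighter by the
fraction $4\alpha h_0/Mu=256hh_0M/u$.

As $h\rightarrow0$ this term exceeds every part of $\mathcal{E}$
throughout the range
\begin{equation}
\label{window}
M\ell\ll u\ll\frac{M}{h\ell},
\end{equation}
which extends to within a logarithm of the lifetime.  In this range
(\ref{life}) gives $M_0/M\rightarrow1$.  Now consider two holes
observed at the same Bondi mass $M$, at ages $u_1$ and $u_2\geq2u_1$
that both satisfy (\ref{window}).  By (\ref{life}) such a pair is
obtained by choosing slightly different initial masses.  The first
three terms of (\ref{final}) are the same for both, and so
\begin{equation}
\label{diff}
\Lum_1-\Lum_2=256\,h^3M\left(\frac1{u_1}-\frac1{u_2}\right)
\left[1+o(1)\right].
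\end{equation}
The younger hole is the brighter, whatever the two collapse profiles
were.  In particular, there is no function of the Bondi mass alone
that all of these luminosities approach faster than $1/u$ over the
range (\ref{window}).

\section{Discussion}

We have replaced the prescribed linear mass function of \cite{clif} by
a solution of the semi-classical equations, and have controlled this
solution from the collapse until the mass is of Planck order.  The
luminosity is given by (\ref{main}), the time taken to evaporate by
(\ref{life}), and the displacement of the horizon from $r=2m$ by
(\ref{rH}).  None of the constants in the error bounds grows with the
initial mass.

The collapse affects the later radiation in two ways.  Its direct
imprint on the outgoing modes is red-shifted away exponentially, in
agreement with \cite{clif,mas}.  The radiation already emitted also
curves the space-time through which later ingoing modes must pass, and
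this leaves a record of the time of collapse that fades only as $1/u$.
For given $M_0$, $M$ and $u$, all other features of the collapse are
confined to the remainder (\ref{err}).  The effect is very small for a
macroscopic hole.  It concerns the mean flux, and does not imply that
the quantum state of the collapsing matter can be recovered.

The result has three main limitations.  First, the source is the two
dimensional tensor (\ref{T}), which omits the potential barrier and
the higher angular modes.  The coefficients in (\ref{main}) belong to
this model, and the corresponding problem for a four dimensional
field, raised in \cite{ori}, is not solved here.  Second, we have
verified (\ref{data}) for null shells and null dust.  For a time-like
shell, such as that of \cite{clif}, it remains a hypothesis on the
flux left by the collapse.  Third, we have not computed $\Lambda$ or
$C$, and the estimates stop before the radius $r=\sqrt\alpha$ at which
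the equations become singular.  They do not determine the end point of
the evaporation, or whether the surface (\ref{rH}) is a true event
horizon.

\end{document}
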